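# Optimal constants in magnetic interpolation inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolbeault, Esteban, Laptev and Loss bounded the constants of three magnetic interpolation inequalities in terms of the spectral gap $\Lambda$. We find the best possible lower and upper bounds of this kind, for every magnetic field and in every dimension. The lower bounds come from a rearrangement onto the Dirichlet ball with first eigenvalue $\Lambda$. In dimensions two and three we also find the optimal lower bounds for fields with a component bounded below, and in the plane we prove that all optimizers for a constant field are radial. At the critical exponent in $\mathbb R^3$ we obtain two explicit sharp inequalities. One of them proves the lower bound conjectured by Wang for the Brezis–Nirenberg threshold.

## 1. Setting and results

Let $d\ge2$, $A\in L^2_{\rm loc}(\mathbb R^d;\mathbb R^d)$ and $\nabla_A=\nabla+iA$. On $H^1_A=\{\psi\in L^2:\nabla_A\psi\in L^2\}$ put
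$$\mathcal E_A(\psi)=\|\nabla_A\psi\|_2^2,\qquad \Lambda[A]=\inf_{\|\psi\|_2=1}\mathcal E_A(\psi).$$
With all infima taken over $\|\psi\|_2=1$, define
$$
\begin{aligned}
\mu_A(\alpha)&=\inf\ \big(\mathcal E_A(\psi)+\alpha\big)/\|\psi\|_p^2, && 2<p\le 2^*,\ p<\infty,\ \alpha>-\Lambda[A],\\
\nu_A(\beta)&=\inf\ \big(\mathcal E_A(\psi)+\beta\|\psi\|_p^2\big), && 1<p<2,\ \beta>0,\\
\xi_A(\gamma)&=\inf\ \Big(\mathcal E_A(\psi)-\gamma\int|\psi|^2\log|\psi|^2\Big), && \gamma>0.
\end{aligned}
$$
Here $2^*=2d/(d-2)$. By a cut-off and the density of $C_c^\infty$ in $H^1_A$ [LL, Thm. 7.22], the infima may be restricted to $C_c^\infty$. For $A=0$, with $\mathsf C_p$ the Gagliardo–Nirenberg constants,
$$\mu_0(\alpha)=\mathsf C_p\,\alpha^{1-\frac{d(p-2)}{2p}},\qquad \nu_0(\beta)=\mathsf C_p\,\beta^{\frac{2p}{2p+d(2-p)}},\qquad \xi_0(\gamma)=\tfrac d2\gamma\log\tfrac{\pi e^2}{\gamma}.\tag{1}$$

### Previous results

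**General fields.** Theorem 1.1 of [DELL] gives the limits of $\mu_A,\nu_A,\xi_A$ at both ends of the parameter ranges. It assumes that $d\in\{2,3\}$, that $p<2^*$, that $\Lambda=\Lambda[A]>0$ is an eigenvalue, and that $A$ satisfies further integrability conditions. It rests on the bounds
$$\mu_A(\alpha)\ge\sup_t\,(1-t)\,\mu_0\Big(\frac{\alpha+t\Lambda}{1-t}\Big),\quad \nu_A(\beta)\ge\sup_t\Big[t\Lambda+(1-t)\,\nu_0\Big(\frac\beta{1-t}\Big)\Big],\quad \xi_A\ge\xi_0,\tag{2}$$
where $0\le t<1$, and $\alpha+t\Lambda>0$ in the first bound. I know of no later improvement for general fields.

**Constant fields.** For $d=2$, [DELL] uses an inequality of Loss and Thaller to compute $\xi_A$ and to obtain better, non-sharp, bounds on $\mu_A$ and $\nu_A$. Its Section 5.5 asks whether $\mu_A(\alpha)$ is attained by radial functions for every $\alpha$. Symmetry for weak fields is proved in [BNV].

Erdős [E] proved the Faber–Krahn inequality for a constant planar field by a magnetic rearrangement. Recently Wu and Zhang [WZ] proved axial symmetry of magnetopolaron ground states in $\mathbb R^3$ by a planar comparison applied slice by slice.

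**No field.** Chiti [C] compared first eigenfunctions with those of the ball having the same eigenvalue. Kohler-Jobin rearranged functions at fixed torsional rigidity; see [Bra].

For a bounded domain $\Omega\subset\mathbb R^3$, let $\lambda_{BN}(\Omega)$ be the largest $\lambda$ such that $\|\nabla u\|_2^2\ge S\|u\|_6^2+\lambda\|u\|_2^2$ on $H^1_0(\Omega)$, where $S=3(\pi/2)^{4/3}$. Brezis and Nirenberg [BN] proved that $\lambda_{BN}=\lambda_1/4$ for balls. They deduced $\lambda_{BN}(\Omega)\ge\lambda_1(\Omega^*)/4$, where $\Omega^*$ is the centred ball of the same volume. A conjecture of Wang, recorded in [AP, §1], includes the stronger bound $\lambda_{BN}(\Omega)\ge\lambda_1(\Omega)/4$.

### New results

Given $\Lambda>0$, let $D=\{|x|<R\}$ be the ball whose first Dirichlet eigenvalue is $\Lambda$. Define $\mu_D,\nu_D,\xi_D$ as above, with $\mathcal E_A$ replaced by $\|\nabla\psi\|_2^2$ on $H_0^1(D)$.

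**Theorem 1 (optimal bounds).** *Let $d\ge2$, $A\in L^2_{\rm loc}$ and $\Lambda=\Lambda[A]>0$. For all admissible parameters,*
$$
\begin{aligned}
\mu_D(\alpha)&\le\mu_A(\alpha)\le\mu_0(\alpha+\Lambda),\\
\nu_D(\beta)&\le\nu_A(\beta)\le\Lambda+\nu_0(\beta),\\
\xi_D(\gamma)&\le\xi_A(\gamma)\le\Lambda+\xi_0(\gamma).
\end{aligned}
$$
*All six bounds are optimal. The left sides are the infima, and the right sides the suprema, over smooth bounded $A$ for which $\Lambda[A]=\Lambda$ is an eigenvalue.*

For $d=2,3$ such potentials satisfy all the hypotheses of [DELL]. So no better bounds in terms of $\Lambda$ exist, even in the setting of that paper.

For $2<p<2^*$, the bound $\mu_D(\alpha)$ is strictly larger than the one in (2), for every $\alpha>-\Lambda$. Indeed, $\mu_D(\alpha)$ has a normalized minimizer $v\ge0$, and $\|\nabla v\|_2^2\ge t\Lambda+(1-t)\|\nabla v\|_2^2$. Equality with (2) at the maximizing $t$ would make $v$ an optimizer for $\mu_0$. But those optimizers are positive on all of $\mathbb R^d$.

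Theorem 1 also gives all the limits in [DELL, Theorem 1.1] assuming only $\Lambda>0$. It suffices to combine it with (1) and the elementary bounds $\mu_D\ge\mu_0$ (for $\alpha>0$), $\nu_D\ge\max(\Lambda,\nu_0)$, $\xi_D\ge\xi_0$, and $\xi_D(\gamma)\ge(1-\gamma)\Lambda+\gamma\xi_0(1)$ (for $\gamma\le1$).

The lower bounds follow from a rearrangement theorem. Throughout, $J$ is one of the strictly convex functions
$$s^{p/2}\ \ (2<p\le2^*,\ p<\infty),\qquad -s^{p/2}\ \ (1<p<2),\qquad s\log s .$$
By the Sobolev inequality, $\int J(u^2)\in[-\infty,\infty)$ is well defined for $u\in H^1$.

**Theorem 2 (rearrangement at fixed gap).** *Let $\Omega\subseteq\mathbb R^d$ be open, and let $X$ be the closure of $C_c^\infty(\Omega)$ in $H^1_A$. Suppose $\mathcal E_A\ge\Lambda\|\cdot\|_2^2$ on $X$, with $\Lambda>0$. For every $\psi\in X$ there is a radial nonincreasing $v\in H^1_0(D)$ such that*
$$\|v\|_2=\|\psi\|_2,\qquad \|\nabla v\|_2^2\le\mathcal E_A(\psi),\qquad \int J(v^2)\ge\int J(|\psi|^2),$$
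*and $\int_E|\psi|^2\le\int_{E^*}v^2$ for every set $E$ of finite measure.*

By the layer-cake formula, the last property gives a Keller-type estimate for each individual potential $0\le V\in L^q$, $d/2<q<\infty$:
$$\inf\sigma(-\Delta_A-V)\ \ge\ \inf\sigma(-\Delta_D-V^*).$$
Here $V^*$ is the symmetric decreasing rearrangement and $-\Delta_D$ is the Dirichlet Laplacian on $D$.

Next let $d\in\{2,3\}$. Write $y=(x_1,x_2)$, and $z=x_3$ if $d=3$. Put $A_b=\frac b2(-x_2,x_1)$, with third component $0$ if $d=3$. Up to an isometry and a change of gauge, every nonzero constant field has this form with $b>0$. Define $\mu_{\rm osc},\nu_{\rm osc},\xi_{\rm osc}$ using the form
$$\mathcal E_{\rm osc}(\psi)=\int|\nabla\psi|^2+\tfrac{b^2}4|y|^2|\psi|^2 .$$

**Theorem 3 (fields bounded below).** *Let $d\in\{2,3\}$ and $\partial_1A_2-\partial_2A_1\ge b>0$ in the sense of distributions. For $\alpha>-b$ and $\beta,\gamma>0$,*
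$$\mu_A(\alpha)\ge\mu_{\rm osc}(\alpha),\qquad\nu_A(\beta)\ge\nu_{\rm osc}(\beta),\qquad\xi_A(\gamma)\ge\xi_{\rm osc}(\gamma),$$
*with equality for $A=A_b$. If $d=2$ and $A=A_b$, every optimizer of any of the three problems has the form*
$$\psi(x)=e^{i\vartheta-iA_b(x_0)\cdot x}\,w(|x-x_0|),$$
*where $w\ge0$ and $e^{br^2/4}w(r)$ is nonincreasing.*

This answers the question of [DELL] for all $p$ and $\alpha$.

**Theorem 4 (critical exponent).** *Let $d=3$.*

*(a) Under the hypotheses of Theorem 2,*
$$\mathcal E_A(\psi)\ge S\|\psi\|_6^2+\tfrac14\Lambda\|\psi\|_2^2\qquad(\psi\in X).$$
*The factor $\frac14$ cannot be increased, even for $\Omega=\mathbb R^3$ and smooth bounded $A$. Taking $A=0$ gives $\lambda_{BN}(\Omega)\ge\lambda_1(\Omega)/4$ for every bounded domain.*

*(b) If $\partial_1A_2-\partial_2A_1\ge b>0$, then*
$$\mathcal E_A(\psi)\ge S\|\psi\|_6^2+\kappa\, b\,\|\psi\|_2^2\qquad(\psi\in H^1_A),$$
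*where $\kappa$ is the unique zero in $(0,1)$ of*
$$Z(\lambda)=\int_0^\infty\Big(\frac{t\,e^{\lambda t}}{\sinh t}-1\Big)\frac{dt}{t^{3/2}} .$$
*For the constant field, $\kappa$ cannot be increased.*

In terms of the Hurwitz zeta function, $Z(\lambda)=\sqrt{2\pi}\,\zeta_H(\frac12,\frac{1-\lambda}2)$. Numerically $\kappa\approx0.3946$.

The main new results are Theorems 1, 2 and 4. The proof of Theorem 3 builds on Erdős's level-set idea and on the Loss–Thaller completion of the square [LT]. I have seen only excerpts of [WZ]. Its comparison may well yield the constant-field case of Theorem 3, and I claim no priority for the idea of slicing.

## 2. Tools

For $\psi\in H^1_A$ put $u=|\psi|\in H^1$. Define a real vector field $j$ by $(\bar\psi/u)\nabla_A\psi=\nabla u+ij$ where $u>0$, and $j=0$ elsewhere. Then
$$|\nabla_A\psi|^2=|\nabla u|^2+|j|^2\quad\text{a.e.}$$
Let $w=u^*$. We identify radial functions with functions of $r=|x|$. We write $a=-w'\ge0$ and $t_\pm=\max(\pm t,0)$.

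Let $k\ge0$ be a bounded Borel function and $K(t)=\int_0^t\sqrt k$. The Pólya–Szegő inequality for $K(u)$ reads
$$\int k(u)|\nabla u|^2\ge\int k(w)|\nabla w|^2 .\tag{3}$$

We use two model ground states, each solving $(-\Delta+U)\Phi=\lambda\Phi$ on $\{r<R\}$.

* **Ball:** $U=0$, $\lambda=\Lambda$, and $\Phi>0$ is the first Dirichlet eigenfunction of $D$.
* **Oscillator:** $d=2$, $R=\infty$, $U=b^2r^2/4$, $\lambda=b$ and $\Phi=e^{-br^2/4}$.

In both cases put $\zeta=-\Phi'/\Phi\ge0$ and
$$T(w)=\int_{|x|<R}(-w'-\zeta w)_+^2\,dx .$$

**Lemma 5.** *Let $0\ne w\in H^1(\mathbb R^d)$ be radial and nonincreasing. There is a radial $v\ge0$ in the form domain of the model such that $v/\Phi$ is nonincreasing, $\|v\|_2=\|w\|_2$, and*
$$\int|\nabla v|^2+Uv^2\le\lambda\|w\|_2^2+T(w).$$
*Moreover $\int_{|x|<r}v^2\ge\int_{|x|<r}w^2$ for all $r$, and $\int J(v^2)\ge\int J(w^2)$. The last inequality is strict if $v\neq w$ and $\int J(w^2)$ is finite.*

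*Proof.* Put $h=w/\Phi$ on $(0,R)$, so that $\Phi\,(h')_-=(a-\zeta w)_+$. Fix $r_0\in(0,R)$. For $c\in\mathbb R$ define
$$g(r)=\int_r^{r_0}(h')_-\,ds,\qquad v_c=\Phi\,(c+g)_+,$$
extended by zero for $r\ge R$.

We have $g\le0$ for $r\ge r_0$, and $g\le w/\Phi(r_0)$ for $r\le r_0$. Also $\Phi|g'|\le a\in L^2$. Hence $v_c$ lies in the form domain. The norm $\|v_c\|_2$ is continuous in $c$, and tends to $0$ as $c\to-\infty$ and to $\infty$ as $c\to\infty$. Choose $c$ so that $v=v_c$ has the same norm as $w$. The ground state representation gives
$$\int|\nabla v|^2+(U-\lambda)v^2=\int\Phi^2|\nabla(c+g)_+|^2\le T(w).$$

Since $(c+g-h)'=-(h')_+\le0$ and $h\geq 0$, there is $r_1\in[0,R]$ such that $v\ge w$ for $r<r_1$ and $v\le w$ for $r>r_1$. Together with the equality of norms, this proves the inequality on balls.

Suppose $v\ne w$. Equality of the norms forces $0<r_1<\infty$ and $\tau=w(r_1)^2>0$. At almost every point, either $v^2\ge w^2\ge\tau$ or $v^2\le w^2\le\tau$. The function $\tilde J(s)=J(s)-J'(\tau)s$ is strictly decreasing on $[0,\tau]$ and strictly increasing on $[\tau,\infty)$. So $\tilde J(v^2)\ge\tilde J(w^2)$, strictly where $v\ne w$. Integration finishes the proof. ∎

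## 3. Proof of Theorem 2

**Proposition 6.** *Under the hypotheses of Theorem 2, and with the ball model,*
$$\mathcal E_A(\psi)-\Lambda\|\psi\|_2^2\ge T(|\psi|^*).$$

*Proof.* It suffices to treat $0\neq\psi\in C_c^\infty(\Omega)$. Indeed, if $\psi_n\to\psi$ in $X$, then $|\psi_n|^*\to|\psi|^*$ in $L^2$ and weakly in $H^1$. The functional $T$ is convex, and lower semicontinuous on $H^1$ by Fatou's lemma. It is therefore weakly lower semicontinuous.

For such $\psi$, the function $w$ is Lipschitz and is positive exactly on an interval $[0,L)$ with $L<\infty$.

*Step 1: a nonlinear use of the gap.* Let $F$ be Lipschitz with $F(0)=0$ and $0\le F'\le1$. The function $\psi_F=F(u)\psi/u$ is Lipschitz with compact support in $\Omega$, so it belongs to $X$. Since $F(u)\le u$,
$$\Lambda\int F(u)^2\le\mathcal E_A(\psi_F)\le\int F'(u)^2|\nabla u|^2+|j|^2 .$$
Hence
$$\mathcal E_A(\psi)\ge\int(1-F'(u)^2)|\nabla u|^2+\Lambda\int F(u)^2.$$
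By (3), with $f=F(w)$,
$$\mathcal E_A(\psi)\ge\int\big(a^2-|f'|^2+\Lambda f^2\big)\,dx.\tag{4}$$

Every radial Lipschitz $f$ with $0\le-f'\le a$ and $f(L)=0$ is of the form $F(w)$. This is because $0\le f(r)-f(s)\le w(r)-w(s)$ for $r<s$. Linear $F$ gives the bounds (2). We instead adapt $f$ to $w$.

*Step 2: choice of $f$.* Fix $\varepsilon>0$. For continuous $\phi\ge0$ on $[0,L]$ put
$$M\phi(r)=\Lambda r^{1-d}\int_0^r\phi(s)s^{d-1}ds,\qquad \mathcal S\phi(r)=\varepsilon+\int_r^L\min(a,M\phi)\,ds .$$
The map $\mathcal S$ preserves order. Its values are uniformly Lipschitz and lie between $\varepsilon$ and $w+\varepsilon$. So the iterates of the constant function $\varepsilon$ increase and converge uniformly to a fixed point $\phi$.

Set
$$f=\phi-\varepsilon,\qquad\theta=M\phi/\phi,\qquad m=-\phi'=\min(a,\theta\phi).$$
Then $f$, extended by zero, is admissible in (4). Write $\delta g=r^{1-d}(r^{d-1}g)'$ for the radial divergence. Almost everywhere on $(0,L)$,
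$$\delta(\theta\phi)=\Lambda\phi,\qquad \delta\theta=\Lambda+\theta m/\phi .\tag{5}$$

In particular $\delta\theta\le\Lambda+\theta^2$, whereas $\delta\zeta=\Lambda+\zeta^2$. So $\eta=r^{d-1}(\theta-\zeta)$ satisfies $\eta(0)=0$ and $\eta'\le(\theta+\zeta)\eta$. Gronwall's lemma gives
$$0\le\theta\le\zeta\quad\text{on }(0,\min(L,R)).\tag{6}$$

*Step 3: the estimate.* Multiply the two identities in (5) by $f$ and $w^2$ respectively, and integrate by parts over $|x|<L$. Both $f$ and $w$ vanish at $L$, so
$$\Lambda\int\phi f=\int\theta\phi m,\qquad \Lambda\int w^2=\int\Big(2\theta wa-\frac{\theta m w^2}{\phi}\Big).$$
Since $f^2\ge\phi f-\varepsilon w$, inequality (4) yields
$$\mathcal E_A(\psi)-\Lambda\|\psi\|_2^2+\Lambda\varepsilon\int w\ \ge\int_{|x|<L}I,$$
where
$$I=a^2-m^2+\theta\phi m-2\theta wa+\frac{\theta mw^2}\phi .$$
There are two cases.

* If $m=\theta\phi$, then $I=(a-\theta w)^2$.
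* Otherwise $m=a<\theta\phi\le\theta(w+\varepsilon)$, and $I=\theta a(\phi-w)^2/\phi\ge0$.

In both cases $I\ge(a-\theta(w+\varepsilon))_+^2$. By (6), and since $a=0$ for $r>L$,
$$\int_{|x|<L} I\ge\int_{|x|<R}(a-\zeta(w+\varepsilon))_+^2 .$$
Let $\varepsilon\downarrow0$ and use monotone convergence. ∎

Theorem 2 follows from Proposition 6, Lemma 5 and the inequality $\int_Eu^2\le\int_{E^*}w^2$. ∎

## 4. Proof of Theorem 1

The lower bounds follow from Theorem 2 with $\Omega=\mathbb R^d$.

### Upper bounds

We average over translations, an idea of Lieb [L]. Take $\varphi,g\in C_c^\infty$ of unit $L^2$ norm, with $g$ real. For $t\in\mathbb R^d$ put $\psi_t(x)=\varphi(x)g(x-t)$. The cross term in $|\nabla_A\psi_t|^2$ is $\frac12\nabla|\varphi|^2(x)\cdot(\nabla g^2)(x-t)$, whose integral in $t$ vanishes. Thus
$$\int\mathcal E_A(\psi_t)\,dt=\mathcal E_A(\varphi)+\|\nabla g\|_2^2 .$$

Let $\rho_t(x)=|\psi_t(x+t)|^2$ and $n_t=\int\rho_t\,dx$. Then $\int\rho_t\,dt=g^2$ and $\int n_t\,dt=1$. Minkowski's inequality in $L^{p/2}$, which is reversed for $p<2$, gives
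$$\int\|\psi_t\|_p^2\,dt\ge\|g\|_p^2\quad(p>2),\qquad\int\|\psi_t\|_p^2\,dt\le\|g\|_p^2\quad(p<2).$$
Jensen's inequality for the probability measure $n_t\,dt$ gives
$$\iint\rho_t\log(\rho_t/n_t)\,dx\,dt\ge\int g^2\log g^2.$$

Apply the homogeneous forms of the three magnetic inequalities to $\psi_t$ and integrate in $t$. With $E=\mathcal E_A(\varphi)+\|\nabla g\|_2^2$, we obtain
$$\mu_A(\alpha)\|g\|_p^2\le E+\alpha,\qquad\nu_A(\beta)\le E+\beta\|g\|_p^2,\qquad\xi_A(\gamma)\le E-\gamma\int g^2\log g^2 .$$
Optimizing over $\varphi$ and $g$ proves the upper bounds.

### Optimality

We first show that an oscillating magnetic field can imitate a nonnegative electric potential.

Let $q\ge0$ be smooth and equal to a constant $q_\infty$ outside a compact set. Put $Q(\psi)=\int|\nabla\psi|^2+q^2|\psi|^2$. Assume that the bottom $\lambda_q$ of its spectrum is less than $q_\infty^2$. Then $\lambda_q$ is a simple, isolated, positive eigenvalue. Define
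$$\sigma_n=\tfrac{\sqrt2}{n}\,q\sin(nx_1),\qquad A_n=(-\partial_2\sigma_n,\partial_1\sigma_n,0,\dots,0).$$
These potentials are smooth and bounded. Integration by parts gives
$$\mathcal E_{A_n}(\psi)=\int|\nabla\psi|^2+|A_n|^2|\psi|^2-4\sigma_n\operatorname{Im}(\partial_1\bar\psi\,\partial_2\psi).$$

Uniformly in $x$, we have $\sigma_n=O(1/n)$ and $|A_n|^2=q^2+q^2\cos(2nx_1)+O(1/n)$. One more integration by parts bounds the contribution of the cosine by $Cn^{-1}\|\psi\|_{H^1}^2$. Since $Q$ controls the $H^1$ norm,
$$(1-C_q/n)\,Q\le\mathcal E_{A_n}\le(1+C_q/n)\,Q.\tag{7}$$
So the first two min–max values of $\mathcal E_{A_n}$ converge to those of $Q$, which are distinct. Hence $\Lambda[A_n]\to\lambda_q$, and $\Lambda[A_n]$ is an eigenvalue for large $n$.

Replacing $A(x)$ by $sA(sx)$ multiplies $\Lambda[A]$ by $s^2$. A sequence of potentials whose gaps tend to $\Lambda$ can therefore be rescaled, with $s\to1$, to have gap exactly $\Lambda$.

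*The lower bounds are optimal.* Take $q=kq_0$, where $q_0\ge0$ is smooth, vanishes exactly on $\overline D$, and equals $1$ outside $2D$. For large $k$ we have $\lambda_q\le\Lambda<k^2$.

The normalized ground states of $Q$ are bounded in $H^1$ and satisfy $\int q_0^2|\psi|^2\le\Lambda/k^2$. As $k\to\infty$ they are therefore precompact in $L^2$, with all limit points in $H^1_0(D)$. It follows that $\lambda_q\to\Lambda$.

Choose $n=n(k)$ large and rescale. This gives admissible potentials that eventually vanish on each compact subset of $D$. Testing with $C_c^\infty(D)$ shows that their constants tend to $\mu_D,\nu_D,\xi_D$.

*The upper bounds are optimal.* Take $q^2=\Lambda+\varepsilon(1-\chi)$. Here $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ on a ball so large that $\lambda_q<\Lambda+\varepsilon$. Choose $n$ large and rescale. By (7) we obtain admissible potentials with
$$\mathcal E_A(\psi)\ge(1-\varepsilon')\big(\|\nabla\psi\|_2^2+\Lambda\|\psi\|_2^2\big),$$
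where $\varepsilon'\to0$ as $\varepsilon\to0$. By continuity of the functions in (1), their constants tend to the three upper bounds. ∎

## 5. Proof of Theorem 3

For real $v$ we have $\mathcal E_{A_b}(v)=\mathcal E_{\rm osc}(v)$, and the oscillator infima may be taken over real functions. So the constants of $A_b$ are at most those of the oscillator. It remains to prove the lower bounds and to identify the planar optimizers.

### 5.1 Lower bounds in the plane

We use the oscillator model, so $\zeta=br/2$. Write $\nabla^\perp=(\partial_2,-\partial_1)$. For a Borel function $c:(0,\infty)\to[0,1]$ put $P(t)=2\int_0^tsc(s)\,ds$. We claim that for all $\psi\in H^1_A$,
$$b\int P(u)\le2\int c(u)\,j\cdot\nabla^\perp u .\tag{8}$$

First let $\psi\in C_c^\infty$ and $c\in C_c^\infty(0,\infty)$. On the open set $\{\psi\ne0\}$, the field $j/u=A+\operatorname{Im}(\nabla\psi/\psi)$ has the same curl as $A$. The function $P(u)$ is a nonnegative test function on that set. This gives (8).

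Next, $j\cdot\nabla^\perp u=-\operatorname{Im}\big(\overline{(\nabla_A\psi)_1}\,(\nabla_A\psi)_2\big)$, so (8) extends to $H_A^1$ by density. Finally, for fixed $\psi$, both sides are integrals of $c$ against finite signed measures on $(0,\infty)$. So (8) extends to Borel $c$.

Completing the square in $j$ and using (8),
$$\mathcal E_A(\psi)\ge\int(1-c(u)^2)|\nabla u|^2+b\int P(u)+\int|j-c(u)\nabla^\perp u|^2 .$$
The layer-cake formula gives
$$b\int P(u)=\int2\zeta wa\,c(w)\,dx,\qquad b\|\psi\|_2^2=\int2\zeta wa\,dx.$$

Since $w$ is injective on $\{r:a(r)>0\}$, we can choose $c$ with $c(w)=\min(1,\zeta w/a)$ on that set. Then
$$(1-c(w)^2)a^2-2(1-c(w))\zeta wa=(a-\zeta w)_+^2.$$
With $K(t)=\int_0^t\sqrt{1-c^2}$, we obtain
$$\mathcal E_A(\psi)-b\|\psi\|_2^2\ge T(w)+\Big(\|\nabla K(u)\|_2^2-\|\nabla K(w)\|_2^2\Big)+\int|j-c(u)\nabla^\perp u|^2 .\tag{9}$$

The last two terms are nonnegative. Lemma 5 now gives $v$ with $\|v\|_2=\|\psi\|_2$, $\mathcal E_{\rm osc}(v)\le\mathcal E_A(\psi)$ and $\int J(v^2)\ge\int J(u^2)$. This proves the three lower bounds for $d=2$.

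### 5.2 Optimizers in the plane

Let $\psi$ be an optimizer for $A_b$. Then all the inequalities just used are equalities. By the strictness in Lemma 5, $v=w$. Thus $w$ optimizes the oscillator problem, $h=w/\Phi$ is nonincreasing, and the last two terms of (9) vanish.

Write $\{w>0\}=\{r<L\}$ with $L\le\infty$. On $(0,L)$ the function $w$ is strictly decreasing. It is a classical solution there of the Euler–Lagrange equation
$$-(r\Phi^2h')'=r\Phi^2N(w)\,h .$$
Here $N(t)=c_1t^{p-2}+c_2$ with $c_1(p-2)>0$, or $N(t)=2\gamma\log t+c_2$. In each case $N$ is strictly increasing.

We claim that $h'<0$ on $(0,L)$. Suppose $h'(r_0)=0$. Then the nonpositive function $r\Phi^2h'$ has a maximum at $r_0$, so $N(w(r_0))=0$. Hence $N(w)<0$ on $(r_0,L)$, and the equation gives $h'>0$ there. This is a contradiction.

Consequently $c(w)=\zeta w/a<1$ on $(0,L)$. So $K$ is strictly increasing on the range of $w$, and $\nabla K(w)\ne0$ for $0<r<L$.

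We apply the theorem of Brothers and Ziemer [BZ]: if $0\le f\in H^1$, $\|\nabla f\|_2=\|\nabla f^*\|_2$, and $\nabla f^*\ne0$ a.e. on $\{0<f^*<\operatorname{ess\,sup}f\}$, then $f$ is a translate of $f^*$. With $f=K(u)$, it gives $u(x)=w(|x-x_0|)$ for some $x_0$.

Finally, $j=c(u)\nabla^\perp u=u\,A_b(x-x_0)$. On the disc $|x-x_0|<L$, the phase $\omega=\psi/u$ therefore satisfies
$$\nabla\omega=i(j/u-A_b)\,\omega=-iA_b(x_0)\,\omega .$$
This gives the stated form of $\psi$.

### 5.3 Lower bounds in three dimensions

Let $\psi\in C_c^\infty(\mathbb R^3)$ with $\|\psi\|_2=1$. Now put $r=|y|$, $w(\cdot,z)=|\psi(\cdot,z)|^*$ and $h=w/\Phi(r)$.

Rearrangement preserves Lipschitz bounds and is a contraction in $L^\infty$ and in $L^2$. So $w$ is Lipschitz with compact support, and $\|\partial_zw\|_2\le\|\partial_z|\psi|\|_2$. For almost every $z$, the planar potential $(A_1,A_2)(\cdot,z)$ lies in $L^2_{\rm loc}$ and has curl at least $b$. Applying (9) in each slice gives
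$$\mathcal E_A(\psi)-b\ge\int\big[(\partial_rh)_-^2+(\partial_zh)^2\big]\Phi^2dx.\tag{10}$$

Let $V$ be continuous, bounded above, and radial and nonincreasing in $y$. We claim that
$$\mathcal E_A(\psi)-\int Vw^2\ \ge\ e(V):=\inf_{\|g\|_2=1}\Big(\mathcal E_{\rm osc}(g)-\int V|g|^2\Big).\tag{11}$$

Consider $\mathcal L=-\Delta+b\,y\cdot\nabla_y$ on $L^2(\Phi^2dx)$. It is unitarily equivalent to the oscillator minus $b$. Let $\mathcal C$ be the closed convex cone of nonnegative functions that are radial and nonincreasing in $y$.

The operator $e^{-t\mathcal L}$ is convolution with a Gaussian that is radial in $y$, followed by a dilation in $y$. Hence it preserves $\mathcal C$. So does multiplication by $e^{tV}$. By Trotter's formula $e^{-t(\mathcal L-V)}$ preserves $\mathcal C$. Therefore, for $\ell<e(V)-b$,
$$\Gamma=(\mathcal L-V-\ell)^{-1}e^{-z^2}\in\mathcal C .$$
By elliptic regularity and the strong maximum principle, $\Gamma$ is $C^1$ and positive.

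Test the equation for $\Gamma$ with $h^2/\Gamma$, and put $Y=h\nabla\Gamma/\Gamma$. The radial component of $Y$ is nonpositive, so
$$\int(V+\ell)h^2\Phi^2\le\int\big(2Y\cdot\nabla h-|Y|^2\big)\Phi^2\le\int\big[(\partial_rh)_-^2+(\partial_zh)^2\big]\Phi^2 .$$
Combining this with (10) and letting $\ell\uparrow e(V)-b$ proves (11).

We now choose $V$. Put $\rho=w^2+\varepsilon e^{-|x|}$.

* For $p>2$ take $V=\mu_{\rm osc}(\alpha)\|w\|_p^{2-p}w^{p-2}$. Hölder's inequality gives $e(V)\ge-\alpha$. Also $\int Vw^2=\mu_{\rm osc}(\alpha)\|\psi\|_p^2$.
* For $p<2$ take $V=-\beta\big(\int\rho^{p/2}\big)^{2/p-1}\rho^{p/2-1}$. Hölder's inequality gives $e(V)\ge\nu_{\rm osc}(\beta)$. Also $-\int Vw^2\le\beta\big(\int\rho^{p/2}\big)^{2/p}$.
* In the logarithmic case take $V=\gamma\log(\rho/\!\int\!\rho)$. Jensen's inequality gives $e(V)\ge\xi_{\rm osc}(\gamma)$. Also $\int Vw^2\ge\gamma\int w^2\log w^2-\gamma\log\int\rho$.

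Insert these choices in (11) and let $\varepsilon\to0$. ∎

## 6. Proof of Theorem 4

**(a)** By [BN], $\|\nabla v\|_2^2\ge S\|v\|_6^2+\frac\Lambda4\|v\|_2^2$ on $H_0^1(D)$. Theorem 2 transfers this inequality to $\psi$.

Also by [BN], for $p=6$ we have $\mu_D(\alpha)<S$ when $-\Lambda<\alpha<-\Lambda/4$. For such $\alpha$, Theorem 1 provides a smooth bounded $A$ with gap $\Lambda$ and $\mu_A(\alpha)<S$. So $\frac14$ is optimal.

**(b)** The function $Z$ is continuous and strictly increasing on $[0,1)$, with $Z(0)<0$ and $Z(1^-)=+\infty$. Hence $\kappa$ is well defined. By scaling we take $b=1$. By Theorem 3 it suffices to prove, for $p=6$ and $0\le\lambda<1$, that
$$\mu_{\rm osc}(-\lambda)<S\iff Z(\lambda)>0.\tag{12}$$

We use the following theorem of Brezis [Bre] and Druet [D]; see also [FKK, §1.1]. Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain and $W\in C^\infty(\overline\Omega)$. Suppose $-\Delta+W$ is coercive on $H^1_0(\Omega)$, with Green function $G_\Omega$. Then
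$$\inf_{0\neq v\in H^1_0(\Omega)}\frac{\int|\nabla v|^2+Wv^2}{\|v\|_6^2}<S$$
if and only if the regular part
$$H_\Omega(x)=\lim_{x'\to x}\Big(G_\Omega(x,x')-\frac1{4\pi|x-x'|}\Big)$$
is positive at some $x\in\Omega$.

Take $W=|y|^2/4-\lambda$, and let $\Omega$ run through balls increasing to $\mathbb R^3$. Then $G_\Omega$ increases to the Green function $G$ of the whole space. The difference $G(x,\cdot)-G_\Omega(x,\cdot)$ is a nonnegative solution of the homogeneous equation in $\Omega$. It decreases to zero away from $x$, and hence also at $x$ by Harnack's inequality. So $H_\Omega$ increases to the regular part $H$ of $G$. It follows that $\mu_{\rm osc}(-\lambda)<S$ if and only if $H$ is positive somewhere.

By Mehler's formula, the heat kernel of $-\Delta+|y|^2/4$ equals the free heat kernel multiplied by
$$\frac t{\sinh t}\exp\Big(-\tfrac18\tanh\tfrac t2\,|y+y'|^2-\tfrac18\big(\coth\tfrac t2-\tfrac2t\big)|y-y'|^2\Big).$$
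This factor is at most $t/\sinh t$. It equals $1+O(t)$ as $t\to0$, locally uniformly in $y,y'$. Dominated convergence therefore gives
$$H(x)=\int_0^\infty\Big(\frac{te^{\lambda t}}{\sinh t}\,e^{-\frac12|y|^2\tanh(t/2)}-1\Big)\frac{dt}{(4\pi t)^{3/2}} .$$
The maximum of $H$ is attained at $y=0$ and equals $(4\pi)^{-3/2}Z(\lambda)$. This proves (12). ∎
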